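\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal F}
\newcommand{\uu}{\mathcal U}
\newcommand{\jj}{\mathcal J}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\operatorname{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Intersecting families of a given diversity:\\ a structure theorem for all $n>2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{diversity} of an intersecting family $\ff\subset\binom{[n]}k$ is the smallest number of its sets that avoid one element. Katona asked how large the diversity can be. For large $n$ the answer is known when $n\ge4k$. We prove an exact structure theorem for all $n>2k$: for every prescribed diversity, one of the largest intersecting families is lexicographic outside a core of at most $\eps^{-C}$ elements, where $\eps=\frac12-\frac kn$ and $C$ is an absolute constant. A core of size $\Omega(1/\eps)$ is necessary. In the last section we deduce that the normalized maximum diversity tends to a computable function of $k/n$, and that Frankl's bound $\binom{n-3}{k-2}$ has a sharp threshold $n\sim c^*k$ with a computable constant $c^*$. We do not determine the value of $c^*$.
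\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $2^X$ and $\binom Xk$ for the collections of all subsets and of all $k$-subsets of $X$. Two families are \emph{cross-intersecting} if no set of the first is disjoint from a set of the second. A family is \emph{intersecting} if it is cross-intersecting with itself. Put $\ff(\bar i):=\{F\in\ff:i\notin F\}$. The \emph{diversity} of $\ff$ is $\gamma(\ff):=\min_i|\ff(\bar i)|$, and $\gamma(n,k)$ is the maximum diversity of an intersecting family in $\binom{[n]}k$. We say that $\ff'$ \emph{dominates} $\ff$ if $|\ff'|\ge|\ff|$ and $\gamma(\ff')\ge\gamma(\ff)$.

How large can an intersecting family of diversity at least $g$ be? For $g=0$ and $g=1$ this is answered by the theorems of Erd\H os, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM}. The work of Frankl \cite{Fra1}, Kupavskii and Zakharov \cite{KZ} and Kupavskii \cite{Kup2} covers $g\le\binom{n-4}{k-3}$. At the end of this range one meets the family
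$$\aaa_2:=\Big\{F\in\binom{[n]}k:|F\cap[3]|\ge2\Big\},\qquad\gamma(\aaa_2)=\binom{n-3}{k-2}.$$

\begin{thm}[\cite{KZ}]\label{thmkz}
Let $n>2k\ge6$. If $\ff\subset\binom{[n]}k$ is intersecting and $\gamma(\ff)\ge\binom{n-4}{k-3}$, then $|\ff|\le|\aaa_2|$.
\end{thm}

The problem of finding $\gamma(n,k)$ is due to Katona. Lemons and Palmer \cite{LP} showed that
\begin{equation}\label{eqfr}
\gamma(n,k)=\binom{n-3}{k-2}
\end{equation}
for $n>6k^3$. Frankl \cite{Fra3} proved this for $n\ge6k^2$ and conjectured it for $n>3k$. Kupavskii \cite{Kup} obtained the first linear range, Frankl \cite{Fra4} reached $n>72k$, and Frankl and Wang reached $n>36k$ \cite{FW} and later $n>10k$. The best result is due to Zhang \cite{Zh}: \eqref{eqfr} holds whenever $n\ge4k$ and $n\ge6000$.

For smaller $n$ the situation is different. Huang \cite{Hu} disproved \eqref{eqfr} for $3k<n<(2+\sqrt3-o(1))k$. Kupavskii \cite{Kup} showed that the natural shifted candidates are not optimal when $n/k$ is close to $2$. As far as we know, only constructions were available for Katona's problem in this range, and nothing was known about the form of the extremal families.

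We need two definitions. In the \emph{lexicographic order}, $A$ precedes $B$ if the smallest element of $A\triangle B$ lies in $A$. For $S\subset J\subset[n]$, the \emph{section} $\ff(S,J)$ is $\{F\setminus J:F\in\ff,\ F\cap J=S\}$. We call $\ff\subset\binom{[n]}k$ \emph{lexicographic with core $J$} if each section $\ff(S,J)$ is an initial segment of $\binom{[n]\setminus J}{k-|S|}$ in this order. Our main result is the following.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let $n>2k>0$ and $\eps:=\frac12-\frac kn$. Every intersecting family in $\binom{[n]}k$ is dominated by an intersecting family that is lexicographic with a core of size at most $\eps^{-C}$.
\end{thm}

Thus, when $n/k$ is bounded away from $2$, Katona's problem and the whole trade-off between size and diversity reduce, with no error term, to choosing a bounded number of integers: the sizes of the sections. Since $\eps^{-C}\ge n$ makes the statement trivial, the theorem has content as soon as $n-2k$ exceeds $2n^{1-1/C}$.

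Neither feature of the conclusion can be dropped. The Hilton--Milner family shows that the sections cannot always be taken empty or complete. Proposition~\ref{propcore} shows that the core may need $\Omega(1/\eps)$ elements. For comparison, the theorems of Dinur and Friedgut \cite{DF} and of Friedgut and Regev \cite{FR} give a bounded core only after a small proportion of all $k$-sets is discarded, and so do not identify extremal families.

In Section~3 we apply Theorem~\ref{thm1} to Katona's problem. We show that $\gamma(n,k)/\binom{n-1}k$ is asymptotic to a function of $k/n$ that finite problems approximate exponentially fast (Theorem~\ref{thmlim}). We also show that \eqref{eqfr} has a sharp threshold $c^*\in[2+\sqrt3,4]$ that can be computed to any precision (Theorem~\ref{thmthr}). We expect that $c^*=2+\sqrt3$, but we have not been able to prove it. Our constant $C$ is far too large for the computation to be practical.

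Several ideas in the proof come from earlier work. Lexicographic sections with a one-element core are used in \cite{KZ,Kup2}. Shifting until a degree constraint intervenes is the \emph{shifting ad extremis} of Frankl and Wang \cite{FW2}; it is combined with Frankl's prefix criterion in \cite[Lemma 3.1]{Zh} for $n\ge500k$. Applying Friedgut's theorem at a well-chosen bias goes back to Dinur and Safra \cite{DS}.

\section{Proof of Theorem~\ref{thm1}}

An \emph{upset} is a family closed under taking supersets. Let $\mu_p$ be the law of a random set $A$ that contains each element independently with probability $p$. For an upset $\uu$ put
$$\nu_i^p(\uu):=\Pr[A\in\uu\mid i\notin A],\qquad I_i^p(\uu):=\Pr[A\in\uu\mid i\in A]-\nu_i^p(\uu).$$
The number $I_i^p\ge0$ is the \emph{influence} of $i$. We use the following standard facts (see \cite{OD}):
\begin{equation}\label{eqbasic}
\mu_p(\uu)=\nu_i^p+pI_i^p,\qquad\frac d{dp}\mu_p(\uu)=\sum_iI_i^p,\qquad p(1-p)\sum_i(I_i^p)^2\le\frac14,
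\end{equation}
\begin{equation}\label{eqpoin}
\Var\big(\Pr[A\in\uu\mid A\cap L]\big)\le\sum_{i\in L}I_i^p\qquad\text{for every }L\subset[n].
\end{equation}
A \emph{junta with center $L$} is a family in which the membership of $A$ depends only on $A\cap L$. We write $\log$ for the logarithm to base $2$. The proof rests on two known theorems.

\begin{thm}[Friedgut \cite{Fri}; see also \cite{DS}]\label{thmfri}
There is a constant $C_0$ such that the following holds for $\frac1{36}\le p\le\frac12$ and $0<\xi<1$. If $\uu$ is an upset and $I=\sum_iI_i^p(\uu)$, then $\mu_p(\uu\triangle\jj)\le\xi$ for some junta $\jj$ whose center has size at most $2^{C_0(I+1)/\xi}$.
\end{thm}

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}, in Hilton's form]\label{thmhil}
If $\aaa\subset\binom Xa$ and $\bb\subset\binom Xb$ are cross-intersecting, then so are the lexicographic initial segments of $\binom Xa$ and $\binom Xb$ of sizes $|\aaa|$ and $|\bb|$.
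\end{thm}

We shall often compare a uniformly random $F\in\binom{[n]}k$ with $A\sim\mu_{p'}$. Let $p=k/n$ and let $Z$ be a set of $j\le n/2$ elements. Reveal $F\cap Z$ one element at a time. At each step, the conditional probability that the next element lies in $F$ is within $2j/n$ of $p$. Hence the total variation distance satisfies
\begin{equation}\label{eqtv}
d_{TV}(F\cap Z,\,A\cap Z)\le j|p'-p|+2j^2/n.
\end{equation}
The same argument gives \eqref{eqtv} when both $F$ and $A$ are conditioned to avoid a given element. If $\frac1{36}\le p<\frac12$ and $j\le n/360$, then for an unconditioned $F$ we also have that
\begin{equation}\label{eqrev}
\text{each of these conditional probabilities lies in }\big[\tfrac1{40},\tfrac{39}{40}\big].
\end{equation}

For $i<j$, the \emph{$(i,j)$-shift} of a family replaces every set $A$ with $j\in A$ and $i\notin A$ by $(A\setminus\{j\})\cup\{i\}$, unless the latter is already in the family. Shifts take intersecting families to intersecting families \cite{Fra2}. They also take upsets to upsets, since they replace the sections at $\{i\}$ and $\{j\}$ over $\{i,j\}$ by their union and intersection. A family is \emph{shifted outside $K$} if no $(i,j)$-shift with $i,j\notin K$ changes it.

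We need three lemmas, which are proved at the end of the section. In all of them $0<\eps<\frac12$. Since $1/\eps>2$, any absolute constant is at most a fixed power of $1/\eps$.

\begin{lem}\label{lemlow}
There is a constant $C_1\ge4$ such that, if $\frac1{36}\le\frac kn=\frac12-\eps$ and $n\ge\eps^{-C_1}$, then
$$\gamma(n,k)\ge\Big(\frac12-C_1\eps\log\frac1\eps\Big)\binom{n-1}k.$$
\end{lem}

\begin{lem}\label{leminf}
There is a constant $C_2$ with the following property. Let $\frac1{36}\le p'\le\frac12-\frac\eps2$, and let $\uu$ be an intersecting upset with
$$\mu_{p'}(\uu)\ge\max\Big\{10^{-4},\ \frac12-(C_1+1)\eps\log\frac1\eps\Big\}.$$
Then $I_i^{p'}(\uu)\ge\eps^{C_2}$ for some $i$.
\end{lem}

\begin{lem}\label{lemkey}
There is a constant $C_3$ with the following property. Let $0<\eta<\frac12$ and $0<p'\le\frac12-\frac\eps2$, and let $\uu\subset2^{[n]}$ be intersecting and shifted outside $K$. Then there is a set $J\supset K$ with $|J|\le|K|+(\eps\eta)^{-C_3}$ for which the numbers $a_S:=\mu_{p'}(\uu(S,J))$ satisfy
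$$\E[a_Sa_{J\setminus S}]\le\eta^2.$$
Here $S$ is a $\mu_{p'}$-random subset of $J$.
\end{lem}

Let $\ff\subset\binom{[n]}k$ be intersecting. We first dispose of the case $n>36k$, in which a core of size $3$ suffices. If $k\le2$, then $\ff$ lies in a star or is a triangle, and the claim is clear. Let $k\ge3$. If $\gamma(\ff)\ge\binom{n-4}{k-3}$, then $\aaa_2$ dominates $\ff$, by Theorem~\ref{thmkz} and because \eqref{eqfr} holds for $n>36k$ \cite{FW}.

If $\gamma(\ff)<\binom{n-4}{k-3}$, we may assume that $|\ff(\bar1)|=\gamma(\ff)$. Replace the two sections over $\{1\}$ by initial segments of the same sizes. The family stays intersecting by Theorem~\ref{thmhil}, and its sets that avoid $1$ now contain $\{2,3,4\}$. So we may add all sets that contain $1$ and meet $\{2,3,4\}$. Every $i\ne1$ is then avoided by at least $\binom{n-3}{k-2}\ge\gamma(\ff)$ sets. The new family dominates $\ff$ and has core $\{1\}$.

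From now on $p:=k/n\ge\frac1{36}$. Define, in this order,
$$\theta:=\frac{\eps^{C_2}}{200},\qquad s:=\Big\lceil36\ln\frac1\theta\Big\rceil+1,\qquad\eta:=\frac{40^{-s}}2,$$
$$m:=\frac{10}{\theta^2}+(\eps\eta)^{-C_3}+s,\qquad\sigma:=\min\Big\{10^{-4},\ \eps^{C_1},\ \eta,\ \frac\theta{2m}\Big\}.$$
Both $m$ and $\sigma^{-3}$ are at most $\eps^{-C}$ for an absolute constant $C$. If $n<\sigma^{-3}$, we take $[n]$ as the core. We may therefore assume that $n\ge\sigma^{-3}$. Then
\begin{equation}\label{eqpar}
\Big(\frac{35}{36}\Big)^{s-1}\le\theta,\qquad4\eta\le\theta,\qquad m\le\sigma n\le\frac n{360},\qquad m\sigma+\frac{2m^2}n\le\theta.
\end{equation}

Put $p':=p+\sigma\le\frac12-\frac\eps2$. Until the end of the proof, measures and influences are taken at the bias $p'$.

A $\mu_{p'}$-random subset of a set of size between $(1-\sigma)n$ and $n$ has expected size at least $k+\sigma n/2$. By Chebyshev's inequality, it has fewer than $k$ elements with probability at most $1/(\sigma^2n)\le\sigma$. The densities of the layers of an upset are nondecreasing. So for any upset $\mathcal V$ on such a ground set and any $l\le k$,
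\begin{equation}\label{eqlym}
\text{the density of the $l$-th layer of $\mathcal V$ is at most }\mu_{p'}(\mathcal V)+\sigma.
\end{equation}

\medskip\noindent\textbf{Step 1: a gap between size and diversity.}
Replace $\ff$ by a largest intersecting family of diversity at least $\gamma(\ff)$. It suffices to dominate the new family, which we again call $\ff$. It is at least as large as a family $\mathcal E$ of diversity $\gamma(n,k)$. Averaging $|\mathcal E(\bar i)|$ over $i$ gives
$$\frac{|\ff|}{\binom nk}\ge\frac{|\mathcal E|}{\binom nk}\ge\frac{\gamma(n,k)}{\binom{n-1}k}\ge\max\Big\{\frac1{3000},\ \frac12-C_1\eps\log\frac1\eps\Big\}.$$
The first term in the maximum comes from $\aaa_2$, which gives $\frac{k(k-1)}{(n-1)(n-2)}\ge\frac{p^2}2$. The second comes from Lemma~\ref{lemlow}.

Let $\uu$ consist of all subsets of $[n]$ that contain a set of $\ff$, and put $g:=\gamma(\ff)/\binom{n-1}k$. By \eqref{eqlym}, the intersecting upset $\uu$ satisfies the hypothesis of Lemma~\ref{leminf}, and $\nu_i(\uu)\ge g-\sigma$ for every $i$. Apply the first identity in \eqref{eqbasic} to the element given by that lemma. We get
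\begin{equation}\label{eqgap}
\mu_{p'}(\uu)\ge g-\sigma+\frac{\eps^{C_2}}{36}\ge g+4\theta.
\end{equation}

\medskip\noindent\textbf{Step 2: shifting the elements of small influence.}
Let $J_0:=\{i:I_i(\uu)\ge\theta\}$. As long as possible, choose $i<j$ whose current influences are both less than $\theta$ and whose shift changes $\uu$, and perform this shift. The process stops, since the sum of all elements of all sets decreases.

Note that $p'(1-p')I_l=\mu_{p'}(\{A\in\uu:l\in A\})-p'\mu_{p'}(\uu)$. So an $(i,j)$-shift preserves $\mu_{p'}(\uu)$, the sum $I_i+I_j$, and all the other influences. In particular, the elements of $J_0$ never take part in a shift, and all other elements keep influence less than $2\theta$.

From now on $\uu$ denotes the final upset and $\ff_1$ its $k$-th layer. We have
\begin{equation}\label{eqexact}
|\ff_1|=|\ff|,\qquad|\ff_1(\bar i)|=|\ff(\bar i)|\quad\text{for }i\in J_0,
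\end{equation}
and, by \eqref{eqgap},
\begin{equation}\label{eqslack}
\nu_i(\uu)=\mu_{p'}(\uu)-p'I_i(\uu)\ge g+3\theta\quad\text{for }i\notin J_0.
\end{equation}
The set $K:=\{i:I_i(\uu)\ge\theta\}$ contains $J_0$, and $|K|\le10/\theta^2$ by \eqref{eqbasic}. The family $\uu$ is intersecting and shifted outside $K$.

\medskip\noindent\textbf{Step 3: the core.}
Take $J$ and the numbers $a_S$ from Lemma~\ref{lemkey}. Let $Y$ consist of the first $s$ elements of $[n]\setminus J$, so that $|J\cup Y|\le m$. Put
$$\G:=\{S\subset J:\ a_S>\eta\ge a_{J\setminus S}\}.$$
Since $\uu$ is an upset, $a_T$ is increasing in $T$. Therefore
\begin{equation}\label{eqsmall}
a_T\le\eta\quad\text{whenever $T\subset J$ is disjoint from some }S\in\G.
\end{equation}
In particular, $\G$ is intersecting. If $S\notin\G$, then either $a_S\le\eta$ or $a_S\le a_Sa_{J\setminus S}/\eta$. Lemma~\ref{lemkey} thus gives
\begin{equation}\label{eqout}
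\mu_{p'}\big(\{A\in\uu:A\cap J\notin\G\}\big)\le2\eta.
\end{equation}

\medskip\noindent\textbf{Step 4: the dominating family.}
Let $\mathcal L$ be obtained from $\ff_1$ by replacing each section over $J$ with the initial segment of the same size. Put
$$\mathcal M:=\Big\{F\in\binom{[n]}k:F\cap J\in\G,\ F\cap Y\ne\emptyset\Big\},\qquad\ff':=\mathcal L\cup\mathcal M.$$
The sets that meet $Y$ form an initial segment, so $\ff'$ is lexicographic with core $J$.

We check that $\ff'$ is intersecting. The family $\mathcal L$ is intersecting by Theorem~\ref{thmhil}, applied to each pair of sections with disjoint traces on $J$. The family $\mathcal M$ is intersecting because $\G$ is. Now let $F\in\mathcal M$ and $G\in\mathcal L$, and suppose that $T:=G\cap J$ is disjoint from $F$. By \eqref{eqlym} and \eqref{eqsmall}, the section $\mathcal L(T,J)$ has density at most $\eta+\sigma\le40^{-s}$. The sets containing $Y$ form an initial segment of density at least $40^{-s}$, by \eqref{eqrev}. Hence $G\supset Y$, and so $G$ meets $F$.

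It remains to compare $\ff'$ with $\ff$. Since $J_0\subset J$, \eqref{eqexact} gives $|\ff'|\ge|\ff|$ and $|\ff'(\bar i)|\ge|\ff(\bar i)|\ge\gamma(\ff)$ for $i\in J_0$. Let $i\notin J_0$. By \eqref{eqtv} and \eqref{eqpar},
$$\frac{|\mathcal M(\bar i)|}{\binom{n-1}k}\ge\Pr[A\cap J\in\G\mid i\notin A]-\Pr[A\cap Y=\emptyset\mid i\notin A]-\theta.$$
The first probability is at least $\nu_i(\uu)-4\eta\ge g+2\theta$, by \eqref{eqout} and \eqref{eqslack}. The second is at most $(35/36)^{s-1}\le\theta$. Thus $|\ff'(\bar i)|\ge g\binom{n-1}k=\gamma(\ff)$. This proves Theorem~\ref{thm1}, assuming the three lemmas.

\medskip
The construction in the next proof is a variant of the tribes of Ben-Or and Linial \cite{BL}. It plays the same role as the family defined by longest runs in \cite[Section 3.1]{Kup}.

\begin{proof}[Proof of Lemma~\ref{lemlow}]
Put $p:=k/n$, $q:=1-p$ and $b:=\lceil\log(1/\eps)\rceil$. Take $b2^b$ disjoint blocks of size $b$, in a fixed order. Call a block \emph{pure} for $A$ if it is contained in $A$ or disjoint from $A$. Let $\bb$ consist of the sets $A$ that have a pure block and contain their first pure block.

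This family is intersecting. Indeed, suppose that $A,B\in\bb$ are disjoint. The first pure block of either set is pure for the other one. So the two first pure blocks coincide, and this block lies in both $A$ and $B$, a contradiction.

For $A\sim\mu_p$, a block is pure with probability $p^b+q^b\ge2^{1-b}$. So there is no pure block with probability at most $e^{-2b}\le\eps$. If there is one, then $A$ contains the first one with probability
$$\frac{p^b}{p^b+q^b}\ge\frac12\Big(\frac pq\Big)^b\ge\frac12-2b\eps.$$
Deleting an element from $A$ affects membership in $\bb$ only if the rest of its block is pure. This has probability at most $2q^{b-1}\le4\eps e^{2\eps(b-1)}\le12\eps$. Hence $\Pr[A\in\bb\mid i\notin A]\ge\frac12-(2b+13)\eps$ for every $i$.

The family $\bb$ is a junta whose center has size $j=b^22^b$. If $C_1$ is large, then $2j^2/n\le\eps$. By \eqref{eqtv}, the $k$-th layer of $\bb$ has the required diversity.
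\end{proof}

\begin{proof}[Proof of Lemma~\ref{leminf}]
Since $\uu$ is intersecting, $\mu_{1/2}(\uu)\le\frac12$. By \eqref{eqbasic} and the mean value theorem, there is $p''\in(p',\frac12)$ with
$$\sum_iI_i^{p''}(\uu)\le2(C_1+1)\log\frac1\eps.$$
Apply Theorem~\ref{thmfri} at the bias $p''$ with $\xi=10^{-5}$. We obtain a junta $\jj$ whose center $L$ has size at most a fixed power of $1/\eps$. Moreover, $\mu_{p''}(\jj)\le\frac12+\xi$.

Couple $A\sim\mu_{p'}$ and $B\sim\mu_{p''}$, independently in different elements, so that $A\subset B$. Put $u:=\Pr[A\in\uu\mid A\cap L]$. Since $\uu$ is an upset and $\jj$ depends only on $L$,
$$\xi\ge\Pr[A\in\uu,\ B\notin\jj]=\E[u\,\mathbf 1_{B\notin\jj}]\ge\mu_{p'}(\uu)\Big(\frac12-\xi\Big)-\sqrt{\Var u}.$$
Hence $\Var u\ge10^{-10}$. By \eqref{eqpoin}, some $i\in L$ has $I_i^{p'}(\uu)\ge10^{-10}/|L|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemkey}]
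We first recall Frankl's prefix criterion \cite{Fra2}. Let $G$ and $H$ belong to two shifted cross-intersecting families on an ordered set $X$, and let $X_l$ consist of the first $l$ elements of $X$. Then
\begin{equation}\label{eqprefix}
|G\cap X_l|+|H\cap X_l|>l\quad\text{for some }l.
\end{equation}
Otherwise, list the elements of $G$ and $H$ together, with multiplicity, in increasing order. The $l$-th entry is not smaller than the $l$-th element of $X$. Moving it to that element, for each $l$, turns $G$ and $H$ into disjoint sets of the two families, which is impossible.

Put $\ell:=\lceil2\eps^{-2}\ln(8/(\eps\eta)^2)\rceil$ and $t_0:=\lceil4\eta^{-4}\rceil$. Let $K_t$ be the union of $K$ with the first $t\ell$ elements outside $K$, or with all of them if there are fewer. The conditional probabilities $M_t:=\Pr[A\in\uu\mid A\cap K_t]$ form a martingale with values in $[0,1]$. So for some $t<t_0$ we have
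\begin{equation}\label{eqinc}
\E(M_{t+1}-M_t)^2\le\frac1{t_0}\le\frac{\eta^4}4.
\end{equation}
Put $J:=K_t$, $W:=K_{t+1}\setminus K_t$ and $X:=[n]\setminus J$. The bound on $|J|$ holds because $t_0\ell$ is at most a fixed power of $1/(\eps\eta)$.

Couple two $\mu_{p'}$-random subsets $G,H$ of $X$, independently in different elements, so that they are disjoint inside $W$ and independent outside $W$. This is possible since $p'<\frac12$. Fix $S\subset J$, and let $P_S$ be the probability that $G\in\uu(S,J)$ and $H\in\uu(J\setminus S,J)$.

These two sections are shifted and cross-intersecting, so the event in question implies \eqref{eqprefix}. The index $l$ there must exceed $\ell$, because $G$ and $H$ are disjoint inside $W$. Moreover, one of the two sets contains more than half of $X_l$. By Hoeffding's inequality,
$$P_S\le\sum_{l>\ell}2e^{-\eps^2l/2}\le4\eps^{-2}e^{-\eps^2\ell/2}\le\frac{\eta^2}2.$$
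On the other hand, put
$$u_S:=\Pr[G\in\uu(S,J)\mid G\cap W],\qquad v_S:=\Pr[H\in\uu(J\setminus S,J)\mid H\cap W].$$
By independence outside $W$,
$$P_S=\E[u_Sv_S]\ge a_Sa_{J\setminus S}-\sqrt{\Var u_S}.$$
The average of $\Var u_S$ over $S$ is the left-hand side of \eqref{eqinc}. Averaging over $S$ and using Jensen's inequality, we get $\E[a_Sa_{J\setminus S}]\le\eta^2/2+\eta^2/2$.
\end{proof}

\section{What follows for $2k<n\le4k$?}

We may assume that the constant $C$ in Theorem~\ref{thm1} is an integer and that $C\ge9$. Put $\rho:=39/40$. For an upset $\jj\subset2^{[j]}$ let $\nu^p(\jj):=\min_{i\in[j]}\nu_i^p(\jj)$, and define
$$\Gamma_j(p):=\max\{\nu^p(\jj):\jj\subset2^{[j]}\text{ is an intersecting upset}\}.$$
Since $\mu_p(\jj)\ge\nu^p(\jj)$, adding an element on which $\jj$ does not depend leaves $\nu^p(\jj)$ unchanged. So $\Gamma_j(p)$ is nondecreasing in $j$, and we denote its limit by $\Gamma(p)$. The family $\aaa_2$ shows that $\Gamma(p)\ge p^2$.

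\begin{thm}\label{thmlim}
Let $\frac14\le p=\frac12-\eps<\frac12$. For every $j$ we have
$$0\le\Gamma(p)-\Gamma_j(p)\le2\rho^{\,j-\eps^{-C}}.$$
If $k/n=p$, then, with an absolute implied constant,
$$\gamma(n,k)=\Big(\Gamma(p)+O\Big(\frac{\eps^{-2C}\log^2n}n\Big)\Big)\binom{n-1}k.$$
\end{thm}

The point is that lexicographic families are exponentially close to juntas.

\begin{lem}\label{lemjun}
Let $\frac1{36}\le p=\frac kn<\frac12$, and let $\ff\subset\binom{[n]}k$ be intersecting and lexicographic with a core of size at most $m$. Let $j$ be an integer with $m\le j\le\min\{n-2k,n/360\}$. Then there are a $j$-set $Z$ and an intersecting upset $\jj\subset2^Z$ such that at most $\rho^{j-m}\binom nk$ sets $F\in\ff$ have $F\cap Z\notin\jj$. Consequently,
\begin{equation}\label{equp}
\gamma(\ff)\Big/\binom{n-1}k\le\nu^p(\jj)+\frac{2j^2}n+2\rho^{j-m}.
\end{equation}
\end{lem}

\begin{proof}
Let $J$ be the core, let $Y$ consist of the first $j-|J|$ elements outside $J$, and put $Z:=J\cup Y$. Consider the traces $R\subset Z$ such that all $k$-sets $F$ with $F\cap Z=R$ belong to $\ff$. Since $n-j\ge2k$, two disjoint traces extend to disjoint $k$-sets. So these traces form an intersecting family. Let $\jj$ be the upset that they generate.

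In each section over $J$, the sets with a given trace on $Y$ form an interval of the lexicographic order. By \eqref{eqrev}, this interval has density at most $\rho^{|Y|}\le\rho^{j-m}$. An initial segment consists of complete intervals and a part of at most one more. This proves the first claim. The second follows from \eqref{eqtv} and $\binom nk\le2\binom{n-1}k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlim}]
Put $m:=\eps^{-C}$ and $g(n,k):=\gamma(n,k)/\binom{n-1}k$. Let $k=\lfloor pn\rfloor$. By Theorem~\ref{thm1}, the value $\gamma(n,k)$ is attained by a lexicographic family with a core of size at most $m$. So for $j$ as in Lemma~\ref{lemjun},
\begin{equation}\label{eqboth}
\Gamma_j\Big(\frac kn\Big)-\frac{2j^2}n\le g(n,k)\le\Gamma_j\Big(\frac kn\Big)+\frac{2j^2}n+2\rho^{j-m}.
\end{equation}
The lower bound here is \eqref{eqtv}, applied to the junta defined by an optimal $\jj$.

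Use the lower bound with a fixed $j'\ge j$, use the upper bound with $j$, and let $n\to\infty$. Since the functions $\Gamma_j$ are continuous, we get $\Gamma_{j'}(p)\le\Gamma_j(p)+2\rho^{j-m}$. This proves the first claim for $j\ge m$. For $j<m$ it is trivial.

For the second claim, take $j:=\lceil m+40\ln n\rceil$, so that $\rho^{j-m}\le1/n$. If $j>\min\{n-2k,n/360\}$, then $j^2/n>1$ and there is nothing to prove. Otherwise, combine \eqref{eqboth} with the first claim.
\end{proof}

Next we show that the exponent in Theorem~\ref{thm1} cannot be smaller than $1$. In particular, no single finite list of cores serves all ratios $n/k>2$.

\begin{prop}\label{propcore}
There is $c>0$ such that the following holds if $\eps=\frac12-\frac kn>0$ is sufficiently small and $n\ge\eps^{-C_1}$. Every core of a lexicographic intersecting family of diversity $\gamma(n,k)$ has at least $c/\eps$ elements.
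\end{prop}

\begin{proof}
Suppose that the core has size $m\le1/\eps$, and put $j:=m+\lceil40\ln(1/\eps)\rceil\le2/\eps$. Lemma~\ref{lemlow} and \eqref{equp} give
$$\Gamma_j(k/n)\ge\frac12-C_1\eps\log\frac1\eps-3\eps.$$
Any intersecting family in $2^{[j]}$ extends to an intersecting upset with $\mu_{1/2}=\frac12$. By the Kahn--Kalai--Linial theorem \cite{KKL}, this upset has an element of influence $\Omega(\log j/j)$ at the bias $\frac12$. Therefore
$$\Gamma_j(k/n)\le\Gamma_j(\tfrac12)\le\frac12-\Omega\Big(\frac{\log j}j\Big).$$
Comparing the two bounds, we get $j=\Omega(1/\eps)$, and hence $m=\Omega(1/\eps)$.
\end{proof}

\subsection{Frankl's bound has a sharp threshold}

\begin{thm}\label{thmthr}
There is a constant $c^*\in[2+\sqrt3,4]$ such that the following holds for every $\delta>0$ and all sufficiently large $n$. If $n\ge(c^*+\delta)k$, then \eqref{eqfr} holds. If $2k<n\le(c^*-\delta)k$, then it fails. There is an algorithm that computes $c^*$ to any given precision.
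\end{thm}

We use two facts about an upset $\mathcal V$ and fixed biases $0<p<p'<1$.
\begin{itemize}
\item[(a)] If $\mu_p(\mathcal V)>p^2$, then $\mu_{p'}(\mathcal V)>(p')^2$ \cite[Theorem 2.38]{Gr}.
\item[(b)] For every $\xi>0$ there is $\xi'>0$, depending only on $p,p',\xi$, with the following property. If $\mu_{p'}(\mathcal V)\le(p')^2$ and $\mu_p(\mathcal V)\ge p^2-\xi'$, then for some two-element set $B$ we have $\mu_p(\{A\in\mathcal V:B\not\subset A\})\le\xi$. This is a qualitative form of the stability theorem of Ellis, Keller and Lifshitz \cite{EKL}.
\end{itemize}
We also need a local statement. Its proof follows that of the cross-intersecting lemma in \cite[Section 2]{Kup}.

\begin{lem}\label{lemloc}
Let $\frac14\le\frac kn\le\frac3{10}$, and let $n$ be large. If $\ff\subset\binom{[n]}k$ is intersecting and $|\ff\setminus\aaa_2|\le\binom nk/5000$, then $\gamma(\ff)\le\binom{n-3}{k-2}$.
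\end{lem}

\begin{proof}
Let $b$ be the largest density of a section $\ff(S,[3])$ with $|S|\le1$. We may assume that it is attained for some $S\subset\{1\}$. Each trace of size at most $1$ accounts for at least $\frac18$ of all $k$-sets, so $b\le5^{-4}$.

By Theorem~\ref{thmhil}, there are cross-intersecting initial segments $\aaa$ and $\bb$ of the same sizes and uniformities as $\ff(\{2,3\},[3])$ and $\ff(S,[3])$. Put $Y:=\{4,5,6,7\}$. The sets containing $Y$ have density between $5^{-4}$ and $3^{-4}$. So all sets of $\bb$ contain $Y$, and they make up at least a $3^4b$ fraction of the sets containing $Y$.

Join a $(k-2)$-set avoiding $Y$ to a $(k-|S|)$-set containing $Y$ if the two are disjoint. This bipartite graph is biregular and has edges. Hence $\aaa$ misses at least a $3^4b$ fraction of the $(k-2)$-sets avoiding $Y$. These sets have density at least $(2/3)^4$, so $|\aaa|\le(1-16b)\binom{n-3}{k-2}$. Finally,
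$$|\ff(\bar1)|\le|\aaa|+2b\binom{n-3}{k-1}+b\binom{n-3}k\le\big(1-16b+(15+o(1))b\big)\binom{n-3}{k-2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmthr}]
Put $p^*:=\inf\{p\in[\frac14,\frac12):\Gamma(p)>p^2\}$ and $c^*:=1/p^*$. Huang's construction \cite{Hu} gives $p^*\le2-\sqrt3$.

Let $p>p^*$. Some intersecting upset $\jj$ on a finite ground set satisfies $\nu^{p_1}(\jj)>p_1^2$ for some $p_1<p$. By (a), $\nu^x(\jj)-x^2$ is positive on $[p,\frac12]$, and so it is bounded away from zero there. Note that $\binom{n-3}{k-2}/\binom{n-1}k=(k/n)^2+O(1/n)$. By \eqref{eqtv}, equality \eqref{eqfr} fails whenever $p\le k/n<\frac12$ and $n$ is large.

For $k/n\le\frac14$ and large $n$, equality \eqref{eqfr} is Zhang's theorem. So let $\frac14\le p\le0.27$, and put $m:=5^C$. Say that $j$ \emph{certifies} $p$ if $\rho^{j-m}\le1/20000$ and the following holds: for every intersecting upset $\jj\subset2^{[j]}$ with $\nu^p(\jj)\ge p^2-3\rho^{j-m}$, there is a three-element set $X$ with
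$$\mu_p\big(\{A\in\jj:|A\cap X|\le1\}\big)\le10^{-4}.$$

We claim that if some $j$ certifies $p$, then \eqref{eqfr} holds for all $k\le pn$ and large $n$. Put $k_1:=\lceil pn\rceil$. By Theorem~\ref{thm1}, there is an intersecting lexicographic family $\ff$ of diversity $\gamma(n,k_1)\ge\binom{n-3}{k_1-2}$ with a core of size at most $m$. The upset $\jj$ from Lemma~\ref{lemjun} satisfies $\nu^p(\jj)\ge p^2-3\rho^{j-m}$ for large $n$. So at most a $10^{-4}+1/20000+o(1)$ fraction of all $k_1$-sets belong to $\ff$ and meet the corresponding set $X$ at most once. Lemma~\ref{lemloc} now gives \eqref{eqfr} for $k_1$.

Suppose that a family of $k$-sets with $2\le k<k_1$ has diversity larger than $\binom{n-3}{k-2}$. By the Kruskal--Katona theorem, initial segments minimize upper shadows. Applying this to each subfamily avoiding one element, we see that the upper shadow in the layer $k_1$ has diversity larger than $\binom{n-3}{k_1-2}$. This shadow is intersecting, a contradiction. The claim is proved. By the second paragraph of the proof, it also implies that a certified $p$ is at most $p^*$.

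Conversely, let $p<p^*$. We show that every large $j$ certifies $p$. Choose $p'\in(p,p^*)$, and let $\jj$ be as in the definition. Since $\Gamma(p')\le(p')^2$, some element, say $1$, has $\nu_1^{p'}(\jj)\le(p')^2$. Apply (b) to the section $\jj(\emptyset,\{1\})$ as $j\to\infty$, and assume that the resulting pair is $\{2,3\}$.

Then the sections of $\jj$ over $[3]$ at $\emptyset$, $\{2\}$ and $\{3\}$ have $\mu_p$-measure $o(1)$, and the section at $\{2,3\}$ has measure $1-o(1)$. The measures of two cross-intersecting families sum to at most $1$, because two $\mu_p$-random sets can be coupled to be disjoint. So the section at $\{1\}$ has measure $o(1)$ as well, and $X=[3]$ has the required property. This completes the proof of the threshold statement.

For a rational $p$, whether $j$ certifies $p$ and whether $\Gamma_j(p)>p^2$ are both finite questions. A positive answer to the first shows that $p\le p^*$, and a positive answer to the second shows that $p\ge p^*$. If $p\ne p^*$, one of them has a positive answer for some $j$. Start with the interval $[\frac14,0.27]$ and run these searches in parallel at its two trisection points. At least one search stops, and it shortens the interval by a third or more. Repeating this computes $p^*$ to any precision.
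\end{proof}

\subsection{Below the threshold, no extremal family is shifted}

Call a family \emph{shifted} if it is shifted outside the empty set. For $1\le r\le k-1$, put
$$\mathcal D_r:=\Big\{F\in\binom{[n]}k:|F\cap[2r+1]|\ge r+1\Big\}.$$
As observed in \cite[Section 3]{Kup}, the Complete Intersection Theorem \cite{AK} implies that the largest diversity of a shifted intersecting family is $\max_r\gamma(\mathcal D_r)$. It is shown there that $\mathcal D_r$ is not extremal when $r$ is large and $k$ is much larger. In fact this is so for all $r\ge2$ and all $n,k$. For $r=2$, the family constructed below is Huang's.

\begin{prop}
If $n>2k$ and $2\le r\le k-1$, then $\gamma(n,k)>\gamma(\mathcal D_r)$. Hence, whenever \eqref{eqfr} fails, no intersecting family of diversity $\gamma(n,k)$ is shifted.
\end{prop}

\begin{proof}
View $\mathcal D_r$ as a junta with center $[2r+2]$. Its traces are all sets of size at least $r+2$ and all $(r+1)$-subsets of $[2r+1]$. Each trace of size $r+1$ accounts for $N:=\binom{n-2r-2}{k-r-1}\ge1$ sets. The elements of $[2r+1]$ lie in a common number $\Delta$ of sets, and every other element lies in $\Delta-\binom{2r}rN$ sets.

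Replace the $2r+1$ cyclic intervals of length $r+1$ in $[2r+1]$ by their complements in $[2r+2]$. There is still exactly one trace from each complementary pair of $(r+1)$-sets. So the new family is intersecting, and it has the same size as $\mathcal D_r$.

Each element of $[2r+1]$ lies in $r+1$ of the intervals and in $r$ of their complements, so its degree drops to $\Delta-N$. The degree of $2r+2$ grows by $(2r+1)N$. It remains at most $\Delta-N$, since $\binom{2r}r\ge2r+2$ for $r\ge2$. The other degrees do not change. Thus the diversity increases by $N$. The second statement follows because $\mathcal D_1=\aaa_2$.
\end{proof}

Two questions remain open. The first is whether $c^*=2+\sqrt3$. The second is whether sections that are neither empty nor complete are ever needed to attain $\gamma(n,k)$ with a bounded core, when $k$ is large and $n/k>2$ is fixed.

\end{document}
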